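\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.\ }}{\hfill $\square$\vspace{2mm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\da}{\downarrow}
\newcommand{\D}{{\rm d}}

\begin{document}
\baselineskip=13pt

\title{Mean density of inhomogeneous Boolean models:\\ a short proof by division by the multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of E.~Villa expresses the mean density of an inhomogeneous
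Boolean model in $\R^d$ with $n$-dimensional grains, $n<d$, as the
mean integral of the intensity over the reflected typical grain. We
prove it by a chain of three equalities, in which every point of a
grain is weighted by the reciprocal of the number of grains through
it. No Minkowski content, absolute continuity lemma or lemma on
overlapping grains is needed. The same weighting, applied to balls,
gives a direct proof of the by-product of Villa's argument, namely
that the mean density is the limit of the rescaled probabilities of
hitting small balls. It also shows that this limit requires no
continuity of the intensity.
\end{abstract}

AMS Classification 2020: 60D05; 28A75; 60G55; 49Q15

\section{Introduction}

Systems of fibres, cracks or interfaces are commonly modelled by a
random closed set $\Theta$ in $\R^d$ of integer dimension $n<d$. The
average amount of such a set in a Borel region $A$ is given by the
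\emph{expected measure}
$$\E[\mu_\Theta](A):=\E[\h^n(\Theta\cap A)],$$
where $\h^n$ is the $n$-dimensional Hausdorff measure. Its Lebesgue
density $\lambda_\Theta$, if there is one, is the \emph{mean density}
of $\Theta$. For a Boolean model with intensity $f$ and typical grain
$Z_0$, Villa \cite[Theorem~9]{V07} (see also \cite{V10}) proved under
mild regularity assumptions that
\begin{equation}\label{formula}
\lambda_\Theta(x)=\E\int_{x-Z_0}f(y)\,\h^n(\D y)
\qquad\mbox{for a.e.~}x\in\R^d.
\end{equation}
Her proof also gives the relation on which the estimation of
$\lambda_\Theta$ is based,
\begin{equation}\label{limit}
\lambda_\Theta(x)=\lim_{r\da0}
\frac{\pr({\rm dist}(x,\Theta)\le r)}{b_{d-n}r^{d-n}}
\qquad\mbox{for a.e.~}x\in\R^d,
\end{equation}
where $b_k$ is the volume of the unit ball of $\R^k$.

We know of two earlier routes to \eqref{formula}. The one in
\cite{V07} first shows that $\E[\mu_\Theta]$ is absolutely continuous,
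then applies the integrated form of \eqref{limit} due to Ambrosio,
Capasso and Villa \cite{ACV}, and finally evaluates the limit by a
theorem on weighted Minkowski contents. That theorem rests on the
Minkowski content theorem \cite[Theorem~2.104]{AFP}, on a local
version of it and a covering estimate from \cite{ACV}, and on an
approximation by step functions. The second route is much shorter. It
is suggested in \cite[Remark~11]{V07} and carried out, for germ-grain
models that need not be Poisson, in \cite[Lemma~3 and
Proposition~5]{V14}. There an integration over pairs of grains against
the second factorial moment measure shows that overlaps are
$\h^n$-negligible, and a second computation applies Campbell's
formula. This does not give \eqref{limit}, for which \cite{V14} returns
to the weighted Minkowski content theorem.

Our aim is to obtain both statements from one elementary identity: the
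measure of a union is the sum of the measures of its members, provided
that each point is weighted by the reciprocal of the number of members
containing it. Applied to the grains, this identity is exact whatever
the overlaps are. The computation over pairs therefore disappears, and
\eqref{formula} follows from the single display \eqref{chain} below.
Applied to the balls centred on a grain, it turns the weighted
Minkowski content into the limit of the integral of a bounded function,
which can be read off from the tangent plane. This gives \eqref{limit}
without any of the results just listed, and without the condition on
the discontinuities of $f$ imposed in \cite{V07,V14}.

The ingredients are not new. The identity is known in probability as
the harmonic mean formula \cite{Aldous}. Mecke's formula, with which we
combine it, is a standard tool for Boolean models (e.g., see
\cite{HL,LP}), and the final change of variables in \eqref{chain} is
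the one in \cite[Proposition~5]{V14}. Rataj and Z\"ahle \cite{RZ} and
Bohl \cite[Section~4.1]{Bohl} use Fubini identities of the same kind
for parallel sets of self-similar and self-conformal sets, followed by
an ergodic theorem where we use tangent planes. What we contribute is
the shortened argument obtained by putting these together.

Section~\ref{sec prelim} fixes the notation and states the facts we
use. Section~\ref{sec mink} treats the weighted Minkowski content.
Section~\ref{sec main} contains the main result,
Theorem~\ref{main}, and Section~\ref{sec est} its consequence for
estimation. \emph{The proof of \eqref{formula} uses only
Lemmas~\ref{mult} and~\ref{mecke}}; Section~\ref{sec mink} and all the
geometric measure theory serve for \eqref{limit} alone.

\section{Notation and preliminary results}\label{sec prelim}

Let $1\le n\le d-1$ be integers. We write $\D x$ for the Lebesgue
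measure $\h^d(\D x)$, $B_r(x)$ for the closed ball with centre $x$ and
radius $r$, and $S_{\oplus r}:=\bigcup_{z\in S}B_r(z)$. A Borel set is
\emph{countably $\h^n$-rectifiable} if $\h^n$-almost all of it lies in
a countable union of $n$-dimensional Lipschitz graphs.

\begin{definition}[Mean density]
A countably $\h^n$-rectifiable random closed set $\Theta$ is
\emph{absolutely continuous in mean} if $\E[\mu_\Theta]$ is finite on
bounded sets and has a density with respect to $\h^d$. This density is
the \emph{mean density} $\lambda_\Theta$.
\end{definition}

\begin{definition}[Boolean model]
Let $(\K,Q)$ be a probability space of marks, $s\mapsto Z_0(s)$ a
random compact subset of $\R^d$ defined on $\K$ and containing the
origin, and $f\ge0$ a locally integrable Borel function on $\R^d$. Let
$\Phi$ be a Poisson process on $\R^d\times\K$ with intensity measure
$\Lambda(\D y\times\D s)=f(y)\,\D y\,Q(\D s)$. The \emph{Boolean model}
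with intensity $f$ and typical grain $Z_0$ is
$$\Theta:=\bigcup_{(y,s)\in\Phi}\bigl(y+Z_0(s)\bigr).$$
As usual, the mean number of grains $y+Z_0(s)$ meeting any given
compact set is required to be finite.
\end{definition}

Our grains will be countably $\h^n$-rectifiable and of finite
$\h^n$-measure. For the standard fact that
$s\mapsto\h^n(Z_0(s)\cap B)$ is then measurable for every Borel set
$B$, see \cite{Zahle}; the measurability of the integrals over
$Z_0(s)$ below follows from it.

Here is the identity announced in the Introduction.

\begin{lemma}[Division by the multiplicity]\label{mult}
Let $\nu$ be a $\sigma$-finite Borel measure on $\R^d$, $(I,\eta)$ a
$\sigma$-finite measure space, and $(C_i)_{i\in I}$ subsets of $\R^d$
with $\{(i,x):x\in C_i\}$ measurable. If the multiplicity
$N(x):=\eta(\{i:x\in C_i\})$ is positive and finite for
$\nu$-a.e.~$x$, then
$$\nu(\R^d)=\int_I\int_{C_i}\frac{\nu(\D x)}{N(x)}\,\eta(\D i).$$
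\end{lemma}
\begin{proof}
By Tonelli's theorem the right side equals $\int (N/N)\,\D\nu$.
\end{proof}

We also need Mecke's formula \cite[Theorem~4.1]{LP}. We recall its
usual proof, which involves no geometry.

\begin{lemma}[Mecke's formula]\label{mecke}
For every measurable $h\ge0$, with $\delta_p$ the unit mass at $p$,
$$\E\sum_{p\in\Phi}h(p,\Phi)=\int\E[h(p,\Phi+\delta_p)]\,\Lambda(\D p).$$
\end{lemma}
\begin{proof}
If $\Lambda$ has finite mass $m$, then $\Phi$ consists of a Poisson
number of i.i.d.\ points. Since $k/k!=1/(k-1)!$, both sides equal
$\sum_{k\ge1}\frac{e^{-m}}{(k-1)!}\int
h(p_1,\delta_{p_1}+\dots+\delta_{p_k})\,\D\Lambda^k$. In general, apply
this to the points of $\Phi$ in $C\times\K$, with the independent
remainder of $\Phi$ held fixed, and sum over a partition of $\R^d$ into
cubes $C$.
\end{proof}

For \eqref{limit} we shall use Lebesgue's differentiation theorem and
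two textbook facts. Recall that $z$ is a \emph{Lebesgue point} of $g$
if $r^{-d}\int_{B_r(z)}|g(y)-g(z)|\,\D y\to0$ as $r\da0$. For a locally
integrable $g$, this holds at $\h^d$-almost every point and at every
point of continuity.
\begin{itemize}
\item[(G1)] \emph{Tangent planes} \cite[Theorem~2.83]{AFP}. Let $S$ be
countably $\h^n$-rectifiable and let $\theta>0$ be $\h^n$-integrable on
$S$. For $\h^n$-a.e.~$z\in S$ there is an $n$-dimensional linear
subspace $T$ such that
$$\lim_{r\da0}\frac1{r^{n}}\int_S\phi\Bigl(\frac{y-z}{r}\Bigr)\theta(y)\,\h^n(\D y)
=\theta(z)\int_T\phi\,\D\h^n\qquad\forall\phi\in C_c(\R^d).$$
\item[(G2)] \emph{Zero density} (the usual consequence of
\cite[Theorem~2.56]{AFP}). If $\mu$ is a finite Borel measure and $B$
is a Borel set with $\mu(B)=0$, then $\mu(B_r(z))=o(r^n)$ as $r\da0$
for $\h^n$-a.e.~$z\in B$.
\end{itemize}

\section{The weighted Minkowski content of compact sets}\label{sec mink}

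The $n$-dimensional Minkowski content of $S$ is the limit of
$\h^d(S_{\oplus r})/(b_{d-n}r^{d-n})$ as $r\da0$. For rectifiable sets
it is usually computed on regular compact pieces first, the rest of the
set being controlled by a covering argument (see \cite{AFP}, and
\cite{Frys} for a recent anisotropic version). The next proof does not
decompose $S$. It obtains the uniform bound and the weighted limit from
the same formula.

\begin{theorem}\label{mink}
Let $S\subset\R^d$ be compact and countably $\h^n$-rectifiable. Let
$\widetilde S\supseteq S$ be a closed set of finite $\h^n$-measure such
that, for some $\gamma>0$, the measure
$\eta:=\h^n(\widetilde S\cap\cdot\,)$ satisfies
\begin{equation}\label{lower}
\eta(B_r(z))\ge\gamma r^n\qquad\forall z\in S,\ \forall r\in(0,1).
\end{equation}
Let $g\ge0$ be a Borel function on $\R^d$ with $g\le M<\infty$ on
$S_{\oplus1}$. Then
\begin{equation}\label{bound}
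\frac1{r^{d-n}}\int_{S_{\oplus r}}g(y)\,\D y\le
\frac{2^db_d}{\gamma}\,M\,\eta(\R^d)\qquad\forall r\in(0,1).
\end{equation}
If moreover $\h^n$-almost every point of $S$ is a Lebesgue point of
$g$, then
\begin{equation}\label{content}
\lim_{r\da0}\frac1{b_{d-n}r^{d-n}}\int_{S_{\oplus r}}g(y)\,\D y
=\int_Sg\,\D\h^n.
\end{equation}
\end{theorem}

\begin{proof}
Let $r\in(0,1)$ and $\varepsilon\in(0,1]$. If $y\in S_{\oplus r}$, the
ball $B_{(1+\varepsilon)r}(y)$ contains a ball of radius
$\varepsilon r$ centred on $S$. Hence
\begin{equation}\label{near}
\eta(B_{(1+\varepsilon)r}(y))\ge\gamma\varepsilon^nr^n
\qquad\forall y\in S_{\oplus r}.
\end{equation}
Put $w_r(y):=r^n/\eta(B_{2r}(y))$ for $y\in S_{\oplus r}$, and
$w_r(y):=0$ elsewhere. By \eqref{near} with $\varepsilon=1$ we have
$0\le w_r\le1/\gamma$. Apply Lemma~\ref{mult} to
$\nu=g\1_{S_{\oplus r}}\h^d$ and the balls $C_z=B_{2r}(z)$, whose
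multiplicity at $y$ is $\eta(B_{2r}(y))$. After the substitution
$y=z+ru$ we get
\begin{equation}\label{identity}
\frac1{r^{d-n}}\int_{S_{\oplus r}}g(y)\,\D y=\int J_r(z)\,\eta(\D z),
\qquad J_r(z):=\int_{B_2(0)}(gw_r)(z+ru)\,\D u.
\end{equation}
Since $J_r\le2^db_dM/\gamma$, this proves \eqref{bound}. If $z\notin S$,
then $J_r(z)=0$ as soon as $3r<{\rm dist}(z,S)$. By bounded
convergence, \eqref{content} will follow once we show that
$J_r(z)\to b_{d-n}g(z)$ for $\h^n$-a.e.~$z\in S$.

Fix a Lebesgue point $z\in S$ of $g$ at which (G1) holds with
$\theta\equiv1$, and (G2) holds with $\mu=\eta(\,\cdot\setminus S)$ and
$B=S$. Spheres meet $T$ in $\h^n$-null sets, so the weak convergence in
(G1) applies to balls. Thus, for all $u\in\R^d$ and $\rho>0$,
\begin{equation}\label{blow}
\lim_{r\da0}\frac{\eta(B_{\rho r}(z+ru))}{r^n}
=\lim_{r\da0}\frac{\eta(S\cap B_{\rho r}(z+ru))}{r^n}
=\h^n(T\cap B_\rho(u)).
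\end{equation}
Write $u=t+v$ with $t\in T$ and $v\in T^\perp$.
\begin{itemize}
\item[(a)] Let $|v|>1$, and choose $\varepsilon\in(0,1]$ with
$1+\varepsilon<|v|$. The limit \eqref{blow} is zero for
$\rho=1+\varepsilon$. By \eqref{near}, for all small $r$ we then have
$z+ru\notin S_{\oplus r}$, that is, $w_r(z+ru)=0$.
\item[(b)] Let $|v|<1$. The limit \eqref{blow} is positive for
$\rho=1$, so for all small $r$ the ball $B_r(z+ru)$ meets $S$, that
is, $z+ru\in S_{\oplus r}$. Now \eqref{blow} with $\rho=2$ gives
$w_r(z+ru)\to1/a(v)$, where $a(v):=b_n(4-|v|^2)^{n/2}$.
\end{itemize}
The set $\{u:|v|=1\}$ is Lebesgue null, and $a(v)$ is also the
$\h^n$-measure of the slice $B_2(0)\cap(v+T)$. So bounded convergence
and Fubini's theorem give
$$\lim_{r\da0}\int_{B_2(0)}w_r(z+ru)\,\D u
=\int_{\{v\in T^\perp:\,|v|<1\}}\frac{a(v)}{a(v)}\,\h^{d-n}(\D v)=b_{d-n}.$$
Finally, replacing $g(z+ru)$ by $g(z)$ changes $J_r(z)$ by at most
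$\gamma^{-1}\int_{B_2(0)}|g(z+ru)-g(z)|\,\D u$, which tends to $0$
because $z$ is a Lebesgue point. Hence $J_r(z)\to b_{d-n}g(z)$.
\end{proof}

\begin{remark}{\rm
Although we shall not need this, the proof works for any finite measure
$\eta\ll\h^n$ satisfying \eqref{lower}. Write
$\eta(S\cap\cdot\,)=\theta\,\h^n(S\cap\cdot\,)$. Then $\theta>0$
$\h^n$-a.e.\ on $S$, by \eqref{lower} and (G2) with $\mu=\eta$ and
$B=S\cap\{\theta=0\}$. The right side of \eqref{blow} acquires the
factor $\theta(z)$, so $J_r(z)\to b_{d-n}g(z)/\theta(z)$, and $\theta$
cancels in \eqref{identity}. This reproves \cite[Theorem~2.104]{AFP}
for $1\le n<d$, and \cite[Theorem~6]{V07}.}
\end{remark}

\section{Mean density of the Boolean model}\label{sec main}

The hypotheses are those of \cite{V07}. We have split assumption (A2)
of that paper into two parts, since the second one is dispensable.

\medskip\noindent{\bf Assumptions:} $\Theta$ is a Boolean model whose
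intensity and typical grain satisfy the following.
\begin{itemize}
\item[{\bf(A1)}] There are $\gamma>0$ and a random closed set
$\widetilde Z_0\supseteq Z_0$ with $\E_Q[\h^n(\widetilde Z_0)]<\infty$
such that, for $Q$-a.e.~$s$, the compact set $Z_0(s)$ is countably
$\h^n$-rectifiable and
$$\h^n(\widetilde Z_0(s)\cap B_r(z))\ge\gamma r^n
\qquad\forall z\in Z_0(s),\ \forall r\in(0,1).$$
\item[{\bf(A2)}] The function $f$ is locally bounded. For each compact
$K\subset\R^d$ there is a random variable $\xi_K$ on $\K$ with
$\E_Q[\h^n(\widetilde Z_0)\xi_K]<\infty$ and, for $Q$-a.e.~$s$,
$f\le\xi_K(s)$ on $K_{\oplus{\rm diam}Z_0(s)}$.
\item[{\bf(A3)}] The function $f$ is continuous at $\h^n$-almost every
point of $\R^d$.
\end{itemize}
Here $\E_Q$ is the integral with respect to $Q$. For every $x\in\R^d$
we set
$$\lambda(x):=\int_\K\int_{x-Z_0(s)}f(y)\,\h^n(\D y)\,Q(\D s)
=\int_\K\int_{Z_0(s)}f(x-z)\,\h^n(\D z)\,Q(\D s).$$

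\begin{theorem}[Main result]\label{main}
Let $\Theta$ be a Boolean model satisfying {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[\rm i)] $\Theta$ is absolutely continuous in mean, and
$\lambda_\Theta(x)=\lambda(x)$ for $\h^d$-a.e.~$x\in\R^d$.
\item[\rm ii)] For $\h^d$-a.e.~$x\in\R^d$, and for every $x$ if
{\rm(A3)} holds,
$$\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}=\lambda(x).$$
\end{itemize}
\end{theorem}

Part i) contains \cite[Theorem~9]{V07}, and the two parts together give
\eqref{limit}. Their proofs are independent of each other.

\medskip
\begin{proof}[Proof of i)]
Let $N(x)$ be the number of $(y,s)\in\Phi$ with $x\in y+Z_0(s)$. Almost
surely the grains form a locally finite family, so $\Theta$ is closed
and countably $\h^n$-rectifiable, and $1\le N<\infty$ on $\Theta$. On
the other hand, $N(x)=0$ almost surely for each \emph{fixed} $x$. Indeed
$\E[N(x)]=\int_\K\int_{x-Z_0(s)}f(y)\,\D y\,Q(\D s)=0$, since a set of
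finite $\h^n$-measure is Lebesgue null. Hence, for every Borel set $A$,
\begin{equation}\label{chain}
\begin{split}
\E[\h^n(\Theta\cap A)]
&=\E\sum_{(y,s)\in\Phi}\int_{Z_0(s)}\frac{\1_A(y+z)}{N(y+z)}\,\h^n(\D z)\\
&=\int_\K\int_{Z_0(s)}\int_{\R^d}
\E\Bigl[\frac{\1_A(y+z)}{1+N(y+z)}\Bigr]f(y)\,\D y\,\h^n(\D z)\,Q(\D s)\\
&=\int_A\lambda(x)\,\D x.
\end{split}
\end{equation}
The first equality is Lemma~\ref{mult} for
$\nu=\h^n(\Theta\cap A\cap\cdot\,)$ and the family of grains with the
counting measure. The second is Lemma~\ref{mecke}, because adding the
point $(y,s)$ raises $N$ by one on $y+Z_0(s)$. In the third the
denominator equals $1$ almost surely, and we put $x=y+z$. Tonelli's
theorem justifies the changes in the order of integration, as $\h^n$ is
finite on $Z_0(s)$.

Since $0\in Z_0(s)$, (A2) gives
$\lambda\le\E_Q[\h^n(Z_0)\xi_K]<\infty$ on each compact set $K$. So
$\E[\mu_\Theta]$ is finite on bounded sets.
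\end{proof}

\begin{proof}[Proof of ii)]
The number of grains meeting $B_r(x)$ is a Poisson variable with mean
$$m_r(x)=\int_\K\int_{Z_0(s)_{\oplus r}}f(x-z)\,\D z\,Q(\D s),$$
so $\pr(x\in\Theta_{\oplus r})=1-e^{-m_r(x)}$. Let $D$ be a Borel set
with $\h^d(D)=0$ outside which all points are Lebesgue points of $f$.
The function
$$q(x):=\int_\K\int_{Z_0(s)}\1_D(x-z)\,\h^n(\D z)\,Q(\D s)$$
has integral $\h^d(D)\,\E_Q[\h^n(Z_0)]=0$, so it vanishes for
$\h^d$-a.e.~$x$. Under (A3) we may take for $D$ the discontinuity set
of $f$, and then $q$ vanishes everywhere.

Fix $x$ with $q(x)=0$. For $Q$-a.e.~$s$, all the hypotheses of
Theorem~\ref{mink} hold with
$$S=Z_0(s),\qquad\widetilde S=\widetilde Z_0(s),\qquad
g=f(x-\cdot\,),\qquad M=\xi_{B_1(x)}(s).$$
The right side of \eqref{bound} is $Q$-integrable by (A2). Dominated
convergence and \eqref{content} therefore give
$m_r(x)/(b_{d-n}r^{d-n})\to\lambda(x)<\infty$. The claim follows, since
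$1-e^{-m}=m+O(m^2)$.
\end{proof}

\begin{remark}{\rm
Apart from the local finiteness of the family of grains, \eqref{chain}
uses only that $\h^n(Z_0)<\infty$ almost surely. It thus also gives the
two particular cases singled out in \cite[Corollaries~12 and~13]{V07}:
$\lambda_\Theta=c\,\E_Q[\h^n(Z_0)]$ if $f\equiv c$, and
$\lambda_\Theta(x)=\int_{Z_0}f(x-z)\,\h^n(\D z)$ if the grain is
deterministic. Unlike the argument of \cite{V14}, it relies on the
Poisson property.}
\end{remark}

Assumption (A3) rules out an intensity that jumps across a hyperplane.
Such intensities are covered by Theorem~\ref{main}, and they show that
the exceptional set in ii) can be nonempty when (A3) fails.

\begin{example}[Segments with germs in a half-plane]{\rm
Let $d=2$, $n=1$, $Z_0=[0,1]\times\{0\}$ and
$f(y_1,y_2)=\1_{\{y_2>0\}}$. Then (A1) and (A2) hold with
$\widetilde Z_0=Z_0$ and $\gamma=\xi_K=1$, and $\lambda=f$. If
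$x_2\ne0$, then $m_r(x)=f(x)(2r+\pi r^2)$ for $r<|x_2|$, so the limit
in ii) is $\lambda(x)$. If $x_2=0$, then $m_r(x)=r+\pi r^2/2$, so the
limit is $1/2$, whereas $\lambda(x)=0$.}
\end{example}

\section{On the estimator of the mean density}\label{sec est}

Let $\Theta_1,\Theta_2,\dots$ be independent copies of $\Theta$. The
estimator proposed in \cite{V07} is the rescaled fraction of the first
$k$ copies that meet a small ball,
$$\widehat\lambda^k_\Theta(x):=\frac{1}{k\,b_{d-n}R_k^{d-n}}
\sum_{i=1}^k\1_{\{\Theta_i\cap B_{R_k}(x)\ne\emptyset\}},
\qquad R_k\to0,\quad kR_k^{d-n}\to\infty.$$
The mean and variance computation of \cite[Proposition~15]{V07} now
shows that it is consistent even without (A3).

\begin{proposition}
Under {\rm(A1)} and {\rm(A2)},
$\widehat\lambda^k_\Theta(x)\to\lambda_\Theta(x)$ in mean square, and
hence in probability, for $\h^d$-a.e.~$x\in\R^d$.
\end{proposition}
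\begin{proof}
By Theorem~\ref{main},
$\E[\widehat\lambda^k_\Theta(x)]\to\lambda_\Theta(x)<\infty$ for
$\h^d$-a.e.~$x$. The variance of a binomial variable is at most its
mean, so for such $x$
$${\rm var}\bigl(\widehat\lambda^k_\Theta(x)\bigr)\le
\frac{\E[\widehat\lambda^k_\Theta(x)]}{k\,b_{d-n}R_k^{d-n}}\longrightarrow0.$$
Thus both the bias and the variance tend to zero.
\end{proof}

\end{document}
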